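# Worst-Case Delay from the Push-out Condition with a log\* Space Overhead

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uno proved that a recursive enumeration algorithm satisfying the push-out condition spends $O(T^*)$ amortized time per iteration, where $T^*$ is the time of a leaf iteration. We show that the same condition yields *worst-case* delay $O(T^*)$, even if consecutive solutions are very different. For a backtracking algorithm with space $S$, recursion depth $d$ and iteration time $O(S+T^*)$, we achieve this in space $O(S\log^* d)$ after polynomial preprocessing. Earlier general methods lose a factor $d$ in space, or a factor logarithmic in the number of solutions in both space and delay. We also prove that, relative to an oracle, the factor $\log^* d$ is necessary however much preprocessing is allowed.

## 1 Introduction

The speed of an enumeration algorithm can be guaranteed in two ways. An amortized bound limits the average time per solution, while a delay bound limits every wait between two solutions. The first is usually easier to prove, and the second is what a user of the solutions needs. It is therefore useful to know when a proof of the first kind already gives the second, and at what price in memory.

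Push-out amortization, due to Uno [1], is a general source of amortized bounds. It asks for one inequality between the time of an iteration and the times of its children, and concludes that an iteration costs $O(T^*)$ on average. Uno applied it to elimination orderings, matchings, connected induced subgraphs and spanning trees. It was later used for independent sets [5], and Brenner and Fink [6] generalized it to a potential method in their work on the ideals of a poset.

The condition does not bound the delay of the algorithm itself. If iterations take time up to $t$, a descent of the recursion can take time $td$ without producing a solution. Two general remedies are known.

- The output queue of Uno [2] (see also [3, Section 3.3]) stores enough solutions to bridge such a gap. It keeps the delay at $O(T^*)$ when a solution can be stored and restored in that time.
- The geometric regularization of Capelli and Strozecki [3] runs $O(\log N)$ simulations, where $N$ is the number of solutions, and also loses that factor in the delay.

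Bringmann, Fischer and Wang [7] give a related reduction for self-reducible problems, aimed at preprocessing time and delay. Strozecki [4, Open Problem 5.4] asks for a sufficient condition under which constant amortized time can be made constant delay.

In this paper we show that the push-out condition is such a condition, and we determine the memory that the conversion requires. For backtracking algorithms with $t=\Theta(S)$, the bounds compare as follows.

| Method | Time per solution | Space |
|---|---|---|
| Push-out amortization [1] | $O(T^*)$ amortized | $O(S)$ |
| Output queue [2,3], for changes of size $O(T^*)$ | $O(T^*)$ worst case | $O(Sd)$ |
| Geometric regularization [3] | $O(T^*\log N)$ worst case | $O(S\log N)$ |
| Theorem 1 | $O(T^*)$ worst case | $O(S\log^* d)$ |
| Theorem 2 (oracle lower bound) | $O(T^*)$ worst case | $\Omega(S\log^* d)$ |

Our starting point is that the condition bounds the time of any part of the recursion tree with a small boundary. We can therefore cut the computation into a binary tree of pieces in which only the branching pieces may be short of solutions. To get past those, we keep a few subtrees in reserve. Their sizes grow like a tower of exponentials, so $O(\log^* d)$ reserves suffice.

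Several tools are borrowed: simulations at geometrically spaced positions [3], alternating output [2,9], tree partitions in the spirit of [10], and the use of random labels to obtain memory lower bounds from pebbling [11].

Section 2 fixes the model and Section 3 states the main theorem. Sections 4–7 prove it. Section 8 gives the lower bound, Section 9 gives applications, and Section 10 concludes.

## 2 Preliminaries

Let $\mathcal A$ be a deterministic recursive enumeration algorithm. As in [1], an *iteration* is one execution of its procedure, excluding the work inside its recursive calls. A call instruction is a step of the caller, and a return instruction is a step of the callee. An iteration is *active* from its first step until its return.

We write $C(X)$ for the set of children of an iteration $X$, and $T(X)$ for an upper bound on its number of steps. We put $\overline T(X)=\sum_{Y\in C(X)}T(Y)$. The following bounds are assumed known:

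- $T^*$, the maximum of $T(X)$ over leaf iterations;
- $t$, a bound on $T(X)$ for all iterations;
- $S$, a bound on the working memory in words, including the stack;
- $d=O(S)$, a bound on the number of simultaneously active iterations.

We use a word RAM with multiplication and word length $w\ge\log(S+t)$. Logarithms are binary.

**Outputs.** The working memory contains a *solution array*. An *output step* declares that this array holds a solution. As in [1], the time to print it is not counted.

We assume that every iteration with at most one child performs an output step. This turns bounds per iteration into bounds per solution. The setting of Uno's theorem is recovered by letting every iteration output once.

The algorithms we construct make the same outputs as $\mathcal A$, in some order. At each output, every entry of the solution can be read in $O(1)$ worst-case time. The *preprocessing time* is the time before the first output. The *delay* bounds the time between consecutive outputs and after the last one.

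One cannot insist that all solutions appear in one fixed array. For example, a root with $2n$ leaf children may list the vectors of $\{0,1\}^n$ of weight $1$ or $n-1$, and every ordering of these has a change of size at least $n-2$. A remark in Section 7 shows how to present each solution as a pointer to an ordinary array.

**Backtracking.** We call $\mathcal A$ *backtracking* if every recursive call leaves the machine as it found it, apart from the program counter. This holds when iterations undo their changes and clear their scratch space.

We use two known facts.

**Fact 1** [2,9]. *In a depth-first search of a tree, list each node on entering it if its depth is even, and on leaving it otherwise. Then at most three edges are traversed between consecutive listings, or after the last one.*

Indeed, every second edge leads to a node of odd depth, and the next edge from there causes a listing. We call this the *alternating order*.

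**Fact 2** [8]. *A set of $w^{O(1)}$ words can be kept deterministically in linear space, with insertion and rank queries in $O(1)$ time.*

## 3 Push Out Deamortization

Let $\alpha>1$ and $\beta\ge0$ be constants.

***PO condition*** [1]: every inner iteration $X$ satisfies
$$\overline T(X)\ge\alpha T(X)-\beta(|C(X)|+1)T^*.$$

**Theorem 1.** *Let $\mathcal A$ be a backtracking algorithm satisfying the PO condition. After $O(td^2(S+t))$ preprocessing time, its outputs can be enumerated with worst-case delay $O(T^*)$ in space*
$$O\Big(S\log^* d+S\log\Big(2+\frac{t}{S+T^*}\Big)\Big).$$
*In particular, the space is $O(S\log^* d)$ when $t=O(S+T^*)$.*

Backtracking is needed only for the space bound; see Proposition 1. The PO condition enters the proof only through the next lemma.

For a set $K$ of iterations, let $N(K)$ be the number of their output steps. Let $\partial K$ be the set of iterations outside $K$ whose parent is in $K$.

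**Lemma 1.** *There is a constant $c=c(\alpha,\beta)$ such that every $K$ satisfies*
$$\sum_{X\in K}T(X)\le cT^*N(K)+ct\,|\partial K|.$$

*Proof.* Increase $\beta$ so that $\beta\ge\alpha$. The PO inequality then holds at leaves too.

Let $e=\sum_{X\in K}|C(X)|$. At most $N(K)$ members of $K$ have fewer than two children, so
$$2(|K|-N(K))\le e\le |K|+|\partial K|.$$
Hence $|K|\le2N(K)+|\partial K|$ and $e+|K|\le4N(K)+3|\partial K|$. Summing the PO inequality over $K$ gives
$$\alpha\sum_{X\in K}T(X)\le\sum_{X\in K}T(X)+t|\partial K|+\beta T^*(e+|K|).$$
Since $T^*\le t$, we may take $c=4\beta/(\alpha-1)$. ∎

Taking $K$ to be all iterations gives Uno's theorem.

## 4 Spreading the Outputs of a Short Run

We first treat a computation that we can afford to run once in advance.

**Lemma 2.** *Suppose that a computation on $O(S)$ words, started from a given configuration, makes $N\ge1$ outputs in $\ell\le\tau N$ steps, where $\tau$ is an integer. After $O(\ell+S)$ preparation time, these outputs can be enumerated with delay $O(\tau)$ in space $O(S\log(2+\ell/(S+\tau)))$.*

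*Proof.* For an interval $J$ of the run, write $|J|$ for its length and $N(J)$ for its number of outputs. Start with $J$ equal to the whole run, and maintain $|J|\le(\ell/N)N(J)$.

While $|J|>\tau$, we have $N(J)\ge2$. Cut $J$ just after its $\lfloor N(J)/2\rfloor$-th output. One of the two parts satisfies the invariant. It becomes the new $J$, and the other part is set aside.

Let $I_0$ be the final $J$, and let $I_1,\dots,I_r$ be the parts set aside, latest first. Each part of a cut has at least a third of the outputs. Hence $|J|\le(2/3)^i\ell$ after $i$ cuts, and
$$|I_0|\le\tau,\qquad |I_j|\le\tau N(I_0\cup\dots\cup I_j)\le9\tau N(I_{j-1})\quad(j\ge1).\tag{1}$$

Place a *reader* at the start of each $I_j$. A reader can advance one step, or read an entry of its current solution array, in $O(1)$ time. We call Scan(0).

> **Algorithm** Scan($j$)
> 1. **if** $j>r$, **return**
> 2. advance reader $j$ by $9\tau$ steps, or to the end of $I_j$; at each output step met, do the following:
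>    - **if** $j$ is odd, **output** the solution of reader $j$
>    - **call** Scan($j+1$)
>    - **if** $j$ is even, **output** the solution of reader $j$

By (1) and induction, every reader finishes its interval. The outputs correspond to the non-root calls of Scan and appear in alternating order. Each call does $O(\tau)$ work of its own, so the delay is $O(\tau)$ by Fact 1.

It remains to build the readers. While $|J|>S$, we find each cut by running $J$, and we use copies of the configuration as readers. This takes $O(\ell+S)$ time and $O(\log(2+\ell/(S+\tau)))$ copies.

Once $|J|\le S$, we record the solution array at the start of $J$, together with all writes and outputs in $J$. The remaining cuts are made on this record. They require $g=O(\log S)$ readers, which share the record as follows.

For each entry of the array, list its initial value and its writes in time order. Split the list into buckets of $g$ elements, the last possibly smaller. Store the times in each bucket by Fact 2. At most $S/g$ entries have more than one bucket. For each of these, every reader stores its current bucket, and updates it when passing a write.

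To read an entry, a reader makes one rank query with its current time. The readers' tables have total size $O(S)$, and one sweep of the record initializes them all. ∎

This already gives the delay bound, with a weaker space bound. Let $P\le td$ bound the total number of steps of the iterations on any root-to-leaf path.

**Proposition 1.** *The outputs of any algorithm satisfying the PO condition can be enumerated with delay $O(T^*)$, preprocessing time $O(S+P)$ and space $O(S\log(2+P/(S+T^*)))$.*

*Proof.* Consider an interval of the run with $\ell$ steps and $N$ outputs. The iterations that start and return inside it form a set with empty boundary. All its other steps belong to iterations active at one of its ends. Lemma 1 gives $\ell\le cT^*N+2P$.

Cut the run into intervals of length between $m=S+4P$ and $2m$. Each satisfies $\ell\le2cT^*N$. Enumerate them in turn by Lemma 2, spending $O(T^*)$ time after each output on preparing the next interval. If the whole run is shorter than $m$, apply Lemmas 1 and 2 to it directly. ∎

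## 5 Partition of the Computation into Pieces

From now on $\mathcal A$ is backtracking. We keep a step counter for each active iteration, and we have three operations.

- We *skip* a call by advancing the program counter.
- We *abandon* the current iteration by running it to its return, skipping calls and suppressing outputs.
- After an iteration returns, we can *re-enter* it and reach its $i$-th step in $O(i)$ time, again skipping calls.

The steps of the run form a binary tree, the *step tree*. A return has no child. A call has two children: first the initial step of the callee, and second the next step of the caller. Any other step has the next step as its only child.

The run is the preorder of this tree. The subtree of a step $v$ extends from $v$ to the return of its iteration. Let $|v|$ be the size of this subtree, and put
$$B=S+\lceil2(c+2)t\rceil.$$
If the run has $O(B)$ steps, Lemmas 1 and 2 prove Theorem 1. Otherwise we partition the step tree from the root downward.

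***Piece rule.*** Let $|v|\ge B$. If $|v|<6B$, the piece rooted at $v$ is its whole subtree. Otherwise let $x$ be the $3B$-th step of that subtree. Let $z$ be the last node on the path from $v$ to $x$ with $|v|-|z|\le5B$.

1. If $|v|-|z|\ge B$, the piece is the subtree of $v$ minus that of $z$. Its one child piece is rooted at $z$.
2. Otherwise the piece also contains $z$. Its child pieces are rooted at the children of $z$.

We check that the new roots again have size at least $B$. In case 1 this follows from $|v|\ge6B$.

In case 2 we have $z\ne x$, because $|v|-|x|\ge3B-1$. The next node $z'$ on the path satisfies $|z|-|z'|>4B+1$. So $z$ is a call, and its other child $z''$ has size greater than $4B$. The subtree of $z''$ is too large to precede $x$, so $z'$ is the first child. Its subtree contains all but at most $B$ of the first $3B$ steps, so $|z'|\ge2B$.

The pieces thus form a binary tree, the *piece tree*. A piece is *rich* if it has at most one child. A *pebble* on a piece is a copy of the configuration just before its root step.

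**Lemma 3.**

*(a) Every piece has fewer than $6B$ steps. A rich piece has at least $B/(2cT^*)$ outputs.*

*(b) In $O(B)$ time and $O(S)$ space, we can copy a pebble, compute its piece, execute exactly the outputs of that piece, or move the pebble to a child piece. We can also reverse such a move, using $O(1)$ words saved when it was made.*

*(c) For any moment of the run, at most $d$ pieces have steps both before and after it.*

*Proof.* (a) The size bound is immediate. A rich piece has at least $B$ steps. Let $K$ be the set of iterations whose steps all lie in it.

The steps of an iteration form a downward path. So any other iteration meeting the piece contains its root or the root of its child. Every member of $\partial K$ contains the root of its child, so $|\partial K|\le1$. Lemma 1 gives $B\le2t+cT^*N(K)+ct$, and the claim follows.

(b) Run a copy for at most $6B$ steps from $v$. This decides whether $|v|<6B$. If not, the counters at $x$ describe the path from $v$ to $x$. Follow this path on another copy and add up the sizes of the subtrees hanging from it.

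A hanging first child is measured by executing the call. A hanging second child is measured by skipping the call and running to the return of the iteration, after which we re-enter the iteration up to that call. This happens at most once per iteration on the path. Re-entry repeats only steps of the path, except for at most $t$ steps in the iteration of $v$.

We stop on reaching $x$, or as soon as the count, including the path nodes, exceeds $5B$. This finds the position of $z$ in the run in $O(B)$ time.

To move to a child, run to $z$, and in case 2 enter or skip the call. To execute the piece, run from $v$, abandon the current iteration on reaching $z$, and stop when the iteration of $v$ returns.

To move back to $v$, we save its recursion depth and counter. We abandon iterations until that of $v$ has returned, and then re-enter it. Every abandoned iteration either lies within the piece of $v$, or contains $v$ or the root of a child piece. The time is therefore $O(B+t)=O(B)$.

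(c) Consider the moment after step $a$. Pieces are connected, so a piece with steps on both sides contains an edge crossing this moment. The upper end of such an edge is $a$ itself or a call whose callee is active at $a$. There are at most $d$ such steps. ∎

To *report* a piece is to hand a pebble on it to the final stage of the algorithm. We pad each report to take at least $B$ time. Our aim is to report every piece once, never going long without reporting a rich one.

## 6 Traversal with Reserves

Let $s$ be the minimum of $d$ and the number of pieces. We make no attempt to optimize constants. Since $d$ is only an upper bound, we may assume $d\ge2^{1024}$. Since runs of length $O(B)$ are already settled, we may also assume $s\ge2^{1024}$.

Starting from $s$, apply $x\mapsto\lceil\log x\rceil^2$ until the value falls below $2^{1024}$. Name the values $s=s_k>\dots>s_1$, and put $s_0=1$. Then $k=O(\log^* d)$, $2^{20}\le s_1=O(1)$, and
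$$\log s_{j+1}\le\sqrt{s_j}\quad(1\le j<k),\qquad 768\,s_{j-1}\le\sqrt{s_j}\quad(1\le j\le k).\tag{2}$$

A *mapped tree* is a connected set of fewer than $s$ pieces, given by a table of its shape and a pebble on its top node. It occupies $O(S)$ words. In this section, children and subtree sizes refer to the mapped tree. A node is *good* if it has at most one child there. A tree with $m$ nodes has *level* $j$ if $s_j\le m<s_{j+1}$.

**Walkers.** A *walker* processes a mapped tree in a sequence of *turns*. Its level is that of its tree.

In each turn, a walker of level 0 reports one new good node, and one new node that is not good if any remains. Most nodes of a binary tree are good, so it reports every node. A turn takes $O(B)$ time because $s_1=O(1)$.

For level $j\ge1$, the *core* consists of the nodes whose subtrees have at least $s_j$ nodes. A *fork* is a node with two core children. A *core leaf* is a core node with none.

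Search the core depth first. At a fork with an even number of forks above it, visit the smaller subtree first. At any other fork, visit it last. The walker has one turn for each core node, in the alternating order of this search. By Fact 1 and Lemma 3, it reaches the next node in $O(B)$ time.

Between consecutive core leaves, the search ascends from last children and then descends to first children. On each of these two paths, every second fork leads to a subtree of at most half its size. The same holds before the first core leaf and after the last. Therefore a run of turns without a core leaf contains at most
$$4\log s_{j+1}+2\le6\sqrt{s_j}\tag{3}$$
forks.

**Engines.** An *engine* keeps walkers $R_0,\dots,R_{k-2}$, called *reserves*. The reserve $R_{j-1}$ is always created on a tree with at least $(s_j-1)/2$ and fewer than $s_j$ nodes, so it has level $j-1$. The initial reserves are supplied in Section 7.

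Finish($W$) calls Turn($W$) until $W$ has no turn left.

> **Algorithm** Turn($W$), for $W$ of level $j\ge1$
> 1. move to the next core node $u$ and **report** it
> 2. **if** $u$ is a fork, **call** Turn($R_{j-1}$) twice; **return**
> 3. create a walker for the subtree of each child of $u$ outside the core
> 4. **if** $u$ is a core leaf, make the walker of a largest child the new $R_{j-1}$, and **call** Finish on the former $R_{j-1}$
> 5. **call** Finish on the remaining walker from line 3, if there is one

A largest child of a core leaf has the size required of a reserve. Apart from its calls, a turn takes $O(B)$ time.

The engine receives mapped trees as *jobs*, one at a time. It runs a job by calling Finish on a new walker for that tree. After the last job, it is *shut down* by finishing $R_{k-2},\dots,R_0$ in this order. Every node given to it has then been reported exactly once.

**Lemma 4.**

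*(a) Line 2 never finds the reserve exhausted, and the engine uses $O(kS)$ space.*

*(b) During a job with $m$ nodes, at least $m/8$ nodes are reported.*

*(c) Any interval of the engine's work in which $g$ good nodes are reported takes $O((g+k)B)$ time.*

*Proof.* A walker *holds* the nodes of its tree that it has neither reported nor passed to another walker.

***Claim.*** *Until it is replaced or shut down, $R_{j-1}$ holds at least $s_j/4$ nodes.*

Call a walker *open* if it has begun its first turn and not completed its last. Levels strictly decrease along nested turns, and a replaced reserve is passed to Finish at once. So at most two walkers of level $j$ are open at any moment: $R_j$ and the argument of a Finish.

Consider an interval that starts when $R_{j-1}$ is installed and ends before it is replaced. No walker of level $j$ executes line 4 at a core leaf in this interval. Every core has a leaf, so each such walker that acts in the interval is open at one of its ends. There are thus at most four of them.

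By (3), they ask $R_{j-1}$ for at most $48\sqrt{s_j}$ turns. In one turn it gives up at most $2s_{j-1}$ nodes. By (2), it loses at most $96s_{j-1}\sqrt{s_j}\le s_j/8$ nodes in total. It started with at least $(s_j-1)/2$, which proves the claim.

(a) The first part follows from the claim. There are fewer than $k$ reserves and at most $k$ nested turns, each keeping at most two further walkers.

(b) This is clear at level 0. A job of level $j\ge1$ touches only the reserves $R_0,\dots,R_{j-1}$. Before the job they hold at least $s_j/4$ nodes. Afterwards they hold at most $s_1+\dots+s_j\le9s_j/8$. So at least $m-7s_j/8\ge m/8$ nodes are reported.

(c) Call a turn *strong* if it reports a good node or calls at least two turns, directly or through Finish. Turns at level 0 and at forks are strong. A core leaf is either good or has two children. In the latter case lines 4 and 5 each call a turn, so its turn is strong too.

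A turn that is not strong is therefore at a node with one core child and one other child, whose walker has exactly one turn. That turn is at level 0 or at a core leaf, and so is strong.

Now take a turn together with all turns nested in it, and suppose that they report $h$ good nodes. Their call tree has at most $h$ leaves. It thus has fewer than $2h$ strong turns, and fewer than $4h$ turns in all.

An interval of work consists of such complete call trees, together with parts of the at most $2k$ turns in progress at its ends. This proves (c). ∎

## 7 Traversal of the Whole Piece Tree

The piece tree may be too large to map, so we feed it to two engines $E_1,E_2$ in small parts. Engine $E_1$ processes parts as they arrive. Engine $E_2$ is kept waiting, and supplies reports when none would otherwise arrive.

**Items.** A piece is *large* if its subtree has at least $s$ pieces. A maximal subtree with fewer than $s$ pieces is a *bunch*. A bunch is *long* if it has at least $(s-1)/2$ pieces, and *short* otherwise. The large pieces and the bunches, in preorder, are the *items*.

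The root is large. Every large piece has a long bunch below it, namely the subtree of a largest child of a lowest large descendant.

**Cursors.** A *cursor* visits the pieces in preorder by running $\mathcal A$ with outputs suppressed. At the root of each piece it computes that piece. If there are children, this locates the next root. If there are two, the cursor also marks the call $z$ until it returns. If there are none, the next root follows the return from the innermost marked call.

While passing $m$ consecutive pieces, a cursor executes steps of these pieces and of at most $s$ others, by Lemma 3(c). This takes time at most $c_1(m+s)B$ for a constant $c_1$.

We use a main cursor and a second one, the *scout*. The scout writes the number of children of each piece into a queue of capacity $3s$, which is filled during preprocessing. Whenever the main cursor passes a piece, it removes one entry. It then lets the scout run for time $c_1B$, or until the queue is full.

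If $q$ entries have been removed since the queue was last full, the scout has added at least $q-s$ or has finished. So the queue describes the next $2s$ pieces, or all remaining ones. From it we can determine in $O(B)$ time the current item, its shape, and whether a large piece is followed by a short bunch.

**Preprocessing.** Determine $s$ by visiting up to $d$ pieces. Then find the first long bunch $H$.

Every large piece before $H$ is an ancestor of $H$. There are at most $td$ of these, since their roots lie on one path of the step tree. Every bunch before $H$ is a child of one of them. So $H$ is found in time $O(tdsB)=O(td^2(S+t))$.

Cut the initial reserves of both engines out of $H$. To obtain $R_{j-1}$, take a lowest node whose remaining subtree has at least $s_j$ nodes, and detach the subtree of a largest child. This removes at most $4s_{k-1}\le s/8$ nodes altogether, so at least $s/4$ remain and every cut is possible.

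The remainder of $H$ becomes the first job of $E_2$, suspended at its start. The cuts create at most $2k$ good nodes that are not rich. All other good nodes are rich. Finally, restart both cursors.

**The schedule.** There is one *round* for each item. In it we dispatch the item, and then advance the main cursor to the next item. Dispatching is as follows.

- A large piece is reported.
- A short bunch is given to $E_1$, which completes this job before the next round.
- For a long bunch other than $H$, engine $E_2$ completes its current job. It then takes the bunch as its new job and is suspended.
- For $H$, nothing is done.

After the last round, $E_2$ completes its job and both engines are shut down.

The time of a round does not include the work of the engines. Call a step of the main cursor *leftover* if it does not belong to the item of its round. Apart from leftover steps, the round of an item with $m$ pieces takes time at most $c_2mB$, for a constant $c_2$.

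An item is *ordinary* if it is a short bunch, a rich large piece, or a large piece followed by a short bunch. The first $c_2mB$ time units of its round are *ordinary time*. All other time in rounds is *exceptional*. We interleave rounds and engines by two rules, with a constant $\gamma$ chosen below.

1. In the round of a short bunch, after each report of $E_1$, continue the round for time $8c_2B$ or until it ends. By Lemma 4(b), this covers its ordinary time.
2. After every $\gamma B$ units of exceptional time, run $E_2$ until it makes one more report.

**Lemma 5.** *For a suitable $\gamma$, rule 2 never finds the job of $E_2$ exhausted. The schedule reports every piece once and uses $O(kS)$ space. Any interval of it in which $g$ rich pieces are reported takes $O((g+k)B)$ time.*

*Proof.* Divide the rounds into *phases*, starting a new phase at each long bunch. Every large piece met in a phase is an ancestor of the long bunch that starts the next phase. We show that a phase has $O(sB)$ exceptional time. There are three sources.

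First, the phase has at most one long bunch. Its round takes $O(sB)$ time apart from leftover steps.

Second, a large piece that is not ordinary has two children, and the subtree of its first child contains a long bunch. So its call $z$ is still in progress when the next phase starts. The phase therefore has at most $\min(d,\text{number of pieces})=s$ such pieces. Each costs $O(B)$.

Third, a leftover step belongs to an earlier large piece $u$. The proper descendants of $u$ fill one interval of the run, and the leftover step comes after this interval. Thus a long bunch below $u$ has been passed, and $u$ was met in an earlier phase. By Lemma 3(c), applied at the start of the phase, there are at most $s$ such pieces. They have $O(sB)$ steps in total.

A job of $E_2$ must last for at most two phases and one dispatch. These contain exceptional time at most $c_3sB$, for a constant $c_3$ independent of $\gamma$. The job has at least $s/4$ nodes, so it supplies at least $s/32$ reports by Lemma 4(b). With $\gamma=64c_3$, rule 2 asks for at most $s/64+1$ of them. This proves the first assertion.

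Every piece is either reported directly or given to exactly one engine. The space bound follows from Lemma 4(a).

Now take an interval with $g$ rich reports. In it the engines report at most $g+2k$ good nodes. By Lemma 4(c) they work for $O((g+k)B)$ time, and hence make $O(g+k)$ reports. Up to an additive $O(B)$, the ordinary time is $O(B)$ for each rich large piece and each report of $E_1$. Up to the same error, the exceptional time is $O(B)$ for each report of $E_2$. This gives the time bound. ∎

*Proof of Theorem 1.* Cut the schedule into *batches* after every $k$-th rich report, and attach the incomplete last part to the preceding batch. There is at least one batch, since at least $s/2\ge k$ pieces are rich.

By Lemma 5, a batch is produced in $O(kB)$ time and has $O(k)$ pieces. Distribute its non-rich pieces evenly among its rich ones. This gives at least $k$ *bundles*, each consisting of one rich piece and $O(1)$ others.

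Executing the pieces of a bundle one after another, in a common work area, is a computation on $O(S)$ words. By Lemma 3 it has $O(B)$ steps and $\Omega(B/T^*)$ outputs. Lemma 2 applies with $\tau=\Theta(T^*)$. It takes $O(B)$ preparation time and $O(S\log(2+t/(S+T^*)))$ space.

We enumerate the bundles in turn, and do $O(T^*)$ background work after each output. With a large enough constant, the background work during one bundle suffices to prepare the next bundle and to produce a $1/k$ fraction of a batch.

During preprocessing we produce three batches and prepare the first bundle. The schedule then stays two batches ahead, so the next bundle is always ready and the last batch is recognized in time. Only $O(1)$ batches and two prepared bundles are stored at once. The stated bounds follow. ∎

**Remark.** In the model of [3,4], an output must occupy consecutive memory cells. Suppose that the solution array has $n$ words. Give each of the $O(\log S)$ record-sharing readers of Lemma 2 its own copy of this array, and add $n\log S$ to $B$. Theorem 1 then holds under that output convention, with $O(n\log S)$ additional space and preprocessing time $O(td^2B)$.

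## 8 A Lower Bound on the Space

One would like to have Theorem 1 with space $O(S)$. We show that this fails relative to an oracle.

Give the nodes of a complete binary tree of height $n$ distinct labels of $n$ words each. The input is the label of the root. A query consists of a string and a direction (left, right or parent), and takes time $n$. The oracle returns the label of the requested neighbor, or an error if the string is not a label or the neighbor does not exist. The task is to enumerate the labels of the leaves.

Depth-first search that stores only the current label is backtracking and has $S,d=\Theta(n)$. Taking the same bound $T(X)=\Theta(n)$ for all iterations, it satisfies the PO condition with $\alpha=2$ and $\beta=0$.

Our construction only copies and simulates $\mathcal A$, and a query takes $O(T^*)$ time. So Theorem 1 applies here, and gives delay $O(n)$ in space $O(n\log^* n)$.

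**Theorem 2.** *Every deterministic algorithm that solves this problem with delay $O(n)$ for all labelings needs $\Omega(n\log^* n)$ words of memory, whatever its preprocessing time.*

*Proof.* Let the algorithm make at most $D$ queries between consecutive outputs, where $D\ge1$ is an integer constant. Let its whole state, including the input, have $\sigma$ bits.

A label has $\lambda=nw$ bits, and $\lambda\ge6n+4$ for large $n$. From the first output to the last there are at most $(D+1)2^n\le4^n$ queries and outputs. Put $\kappa=\lfloor2\sigma/\lambda\rfloor+1$.

Consider the run from an arbitrary state. It *guesses* a node if it uses that node's label in a query or an output before the oracle has returned that label in this run.

***Claim 1.*** *For some labeling, no state leads to $\kappa$ guessed nodes within $4^n$ queries and outputs.*

Fix a state and choose the labeling uniformly at random. At each query or output, reveal which node, if any, the string labels, as well as the oracle's answer. Given everything revealed so far, a new string is a label with probability at most
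$$\frac{2^{n+1}}{2^\lambda-2\cdot4^n}\le2^{n+2-\lambda}.$$
So $\kappa$ guesses occur with probability at most
$$(4^n\,2^{n+2-\lambda})^\kappa\le2^{-\lambda\kappa/2}<2^{-\sigma}.$$
A union bound over the states proves the claim.

Fix such a labeling, and let $x_1,\dots,x_{2^n}$ be the leaves in output order. Define $m_1=1$ and $m_{i+1}=m_i2^{Dm_i}+1$.

***Claim 2.*** *Any $m_i$ consecutive positions contain positions $p_1<\dots<p_i$ such that*
$$\operatorname{dist}(x_{p_a},x_{p_b})>2D(p_b-p_1)\qquad\text{for all }a<b.$$

The case $i=1$ is trivial. Take $m_{i+1}$ consecutive positions, and classify the leaves by their ancestor at height $Dm_i$. The classes of the first $m_i$ leaves contain at most $m_i2^{Dm_i}$ leaves. So there is a first position $p$ whose leaf is in none of these classes.

The leaf $x_p$ is at distance greater than $2Dm_i$ from every earlier leaf in the range. Apply the induction hypothesis to the $m_i$ positions just before $p$, and append $p$. Since $p-p_1\le m_i$, the claim follows.

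Suppose now that $m_\kappa\le2^n$. Take $p_1,\dots,p_\kappa$ from Claim 2, and consider the run from the state just before output $p_1$.

Trace the label of $x_{p_a}$ back through the answers of the oracle. This shows that $x_{p_a}$ is within distance $D(p_a-p_1)$ of a guessed node. By Claim 2 and the triangle inequality, these $\kappa$ guessed nodes are distinct. This contradicts Claim 1.

Hence $m_\kappa>2^n$. Since $\log^*m_{i+1}\le\log^*m_i+O(1)$, we get $\kappa=\Omega(\log^* n)$. Therefore $\sigma/w\ge n(\kappa-1)/2=\Omega(n\log^* n)$. ∎

## 9 Enumeration of Orderings and Subgraphs

Existing proofs of the PO condition can now be reused for delay bounds. The following algorithms from [1] have $T^*=O(1)$. They are backtracking when implemented by changing one structure in place and undoing the changes. The preprocessing time is polynomial in each case.

**Elimination orderings.** Suppose that every structure with $i\ge2$ elements has at least two removable ones, and that an iteration on it takes $O(i^a)$ time for a constant $a$. The PO condition holds because $2(i-1)^a\ge\frac32i^a$ for large $i$, and $\beta$ covers the remaining values. The elimination orderings of $n$ elements can therefore be enumerated with constant delay in space $O(S\log^* n+S\log(2+n^a/S))$.

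**Matchings and spanning trees.** Put $m=|V|+|E|$. Uno [1, Sections 5 and 7] proves the PO condition with $S,t,d=O(m)$. Theorem 1 gives constant delay in space $O(m\log^* m)$ for both problems.

**Connected vertex induced subgraphs.** The algorithm of [1, Section 6] lists those containing a given vertex $r$, by either contracting or deleting a neighbor $v$ of $r$. If the neighbors of $r$ are kept marked, an iteration takes $O(\deg v)$ time. Each vertex is chosen at most once on a root-to-leaf path, so $P=O(m)$. Proposition 1 then gives constant delay with linear preprocessing time and linear space.

Theorem 1 is also useful without any amortized analysis. If every inner iteration of a backtracking algorithm has at least two children and every leaf outputs a solution, the PO condition holds with $T(X)=t$ for all $X$. The usual delay $O(td)$ then improves to $O(t)$, in space $O(S\log^* d)$.

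## 10 Conclusion

The push-out condition guarantees worst-case delay $O(T^*)$ after a reordering of the outputs. For backtracking algorithms with iteration time $O(S+T^*)$, the space grows by a factor $O(\log^* d)$, and no conversion that works relative to oracles can do better.

We do not claim that the preprocessing time is optimal, nor the second space term when $t$ is much larger than $S+T^*$. The lower bound also leaves room for linear space in particular problems, as connected induced subgraphs show.
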